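\documentclass[12pt]{article}

\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}[thm]{Remark}
}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\F{{\overline{F}}}
\def\qed{\hfill$\square$}

\title{An elementary proof of potential density\\
for the double Veronese cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Rational points on a variety $X$ over a number field $F$ are called
{\em potentially dense} when $X(K)$ is Zariski dense for some finite
extension $K$ of $F$. This property depends only on the birational
class of $X$ over $\F$, and it holds if $X$ is unirational over $\F$.
It is conjectured for all smooth Fano varieties \cite{HT}.
In dimension $3$, Bogomolov and Tschinkel \cite{BT} obtained the following

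\begin{thm}\label{thm:main}
Let $X$ be a smooth Fano threefold over a number field $F$.
Suppose that $X_{\F}$ is not a double cover of $\P^3$ branched along a
smooth sextic. Then rational points on $X$ are potentially dense.
\end{thm}

Exactly as in \cite{BT}, two earlier results reduce the theorem to one family.

\begin{itemize}
\item[(a)] Over $\F$, a smooth Fano threefold other than a sextic double
solid is unirational, or is a quartic in $\P^4$, or is birational to a
{\em double Veronese cone}, that is, to a smooth sextic
$V_1\subset\P(1,1,1,2,3)$. This comes from the classification and
the classical unirationality constructions
(\cite{IP}, \cite{MM}; see also the summary in \cite[Section 2]{HT}).
\item[(b)] Rational points are potentially dense on every smooth quartic
threefold over a number field (Harris and Tschinkel \cite{HT}).
\end{itemize}

What remains is $V_1$. This is the case settled in \cite{BT}, and
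we give a new proof of it which quotes no other results.
The proof applies to every smooth $V_1$ over any field of characteristic
zero, and shows that an extension of degree at most $3$ suffices
(Theorem \ref{thm:V1}).

\medskip

The argument of \cite{BT} has three stages. The first is a density
criterion for elliptic fibrations, deduced from Merel's theorem
\cite{Merel} or from a specialization theorem. The second applies the
criterion to double planes with a singular branch sextic, by cases
according to the components of the sextic. The third finds such a surface
in $V_1$ and applies the criterion again. As far as we know, no
simpler proof has appeared; this one is still the reference in \cite{CT}.
Massarenti \cite{Mas} has recently shown that certain special $V_1$
are unirational, but unirationality is not known for the general one.

\medskip

Our plan is to work at a single general point of the branch surface.
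There a monomial substitution turns the equation of $V_1$ into $z^2=h(s)$,
where $h$ has degree at most $4$ and depends on two free parameters $t,w$.
Fermat's method for making a quartic a square \cite[Chapter XXII]{Di}
produces a sequence of solutions. At $t=0$ the polynomial $h$ is linear
and each step multiplies $z$ by $-3$, so the solutions are distinct.
This is enough for density. We need neither the group law nor the arithmetic
of elliptic curves. The result of \cite{BT} on double planes is
not used, and is not reproved here.

\medskip

Curves tangent to a branch divisor have been used in related problems.
The closest construction is that of Cheltsov and Tschinkel
\cite[Section 2]{CT} for special sextic double solids. They separate the
two points over a point of tangency by a quadratic base change, and use a
triple tangent to apply the criterion of \cite{BT}. Shramov \cite{Sh} uses
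a similar base change on del Pezzo surfaces of degree $2$.
Bulthuis \cite{Bu} attaches a second genus one fibration to a torsion
point on a del Pezzo surface of degree $1$, and our curves are of this
kind, for a point of order two. Remark \ref{rem:geometry} translates our
computation into this language.

\section{Quartics which take square values}

\begin{prop}\label{prop:fermat}
Let $k$ be a field of characteristic zero and let $h\in k[t][s]$
have degree at most $4$ in $s$. Assume that
$$
h|_{s=0}=1 \qquad\mbox{and}\qquad h|_{t=0}=1+bs \quad\mbox{with } b\in k^*.
$$
Then $h(s)$ is a square in $k(t)$ for infinitely many $s\in k(t)$.
\end{prop}

{\em Proof.}
Let $\cO\subset k(t)$ be the ring of functions without a pole at $t=0$,
and let a bar denote the value at $t=0$. An element of $\cO$ is invertible
if this value is nonzero. We construct $s_n,z_n\in\cO$ such that
$$
z_n^2=h(s_n),\qquad \bar z_n=(-3)^n \qquad (n\ge 0).
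$$
Then $1+b\bar s_n=9^n$, so the $s_n$ are pairwise distinct.

Start with $(s_0,z_0)=(0,1)$. Given $(s_n,z_n)$, expand
$$
h(s_n+\sigma)=z_n^2+h_1\sigma+h_2\sigma^2+h_3\sigma^3+h_4\sigma^4 .
$$
Here $h_i\in\cO$, $\bar h_1=b$ and $\bar h_2=\bar h_3=\bar h_4=0$.
Following Fermat, we match the first three terms with a square.
Since $z_n$ is invertible, the elements
$$
\alpha=\frac{h_1}{2z_n},\qquad \beta=\frac{h_2-\alpha^2}{2z_n}
$$
lie in $\cO$, and
\begin{equation}\label{eq:fermat}
(z_n+\alpha\sigma+\beta\sigma^2)^2-h(s_n+\sigma)
=(2\alpha\beta-h_3)\,\sigma^3+(\beta^2-h_4)\,\sigma^4 .
\end{equation}
Put $c=\bar z_n$. Then $\bar\alpha=b/(2c)$ and
$\bar\beta=-b^2/(8c^3)\neq 0$, so $\beta^2-h_4$ is invertible as well.
We may therefore define elements of $\cO$ by
$$
\sigma=\frac{h_3-2\alpha\beta}{\beta^2-h_4},\qquad
s_{n+1}=s_n+\sigma,\qquad z_{n+1}=z_n+\alpha\sigma+\beta\sigma^2 .
$$
By (\ref{eq:fermat}) we have $z_{n+1}^2=h(s_{n+1})$. Finally,
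$\bar\sigma=-2\bar\alpha/\bar\beta=8c^2/b$, and hence
$\bar z_{n+1}=c+4c-8c=-3c$. \qed

\section{Double covers of $\A^3$}

We say that a polynomial in $x,u,v$ has {\em weight at most $6$} if
$2i+j+l\le 6$ for each of its monomials $x^iu^jv^l$.

\begin{prop}\label{prop:dense}
Let $K$ be a field of characteristic zero. Let $f\in K[x,u,v]$ have weight
at most $6$ and be of the form
\begin{equation}\label{eq:normal}
f=x+g(u,v)+\sum_{3i+j+l\ge 4}c_{ijl}\,x^iu^jv^l,
\end{equation}
where $g$ is a nonzero cubic form. Then the $K$-points of the threefold
$y^2=f(x,u,v)$ project onto a Zariski dense subset of the space $\A^3$
with coordinates $x,u,v$.
\end{prop}

{\em Proof.}
Substitute
\begin{equation}\label{eq:sub}
x=t^6s^2,\qquad u=t^2s,\qquad v=t^2sw,\qquad y=t^3sz .
\end{equation}
Then $y^2-f=t^6s^2\,(z^2-h(s))$, where
$$
h(s)=1+g(1,w)\,s+
\sum_{3i+j+l\ge 4}c_{ijl}\,w^l\,t^{2(3i+j+l-3)}\,s^{2i+j+l-2}.
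$$
In each term of the sum the exponent of $t$ is positive and the exponent
of $s$ lies between $1$ and $4$. So Proposition \ref{prop:fermat} applies,
with $k=K(w)$ and $b=g(1,w)\ne 0$. It gives solutions $s_n,z_n\in K(t,w)$
of $z^2=h(s)$, for $n\ge 0$, with the $s_n$ pairwise distinct.
At every $(t,w)\in K^2$ where $s_n$ and $z_n$ are defined,
formulas (\ref{eq:sub}) yield a $K$-point of $y^2=f$.

Suppose that a polynomial $\Phi(x,u,v)$ vanishes at all these points.
As $K$ is infinite, each $s_n$ is then a root of
$$
\Phi(t^6s^2,\;t^2s,\;t^2sw),
$$
regarded as a polynomial in $s$ over the field of rational functions in
$t,w$. Having infinitely many roots, this polynomial is zero.
But the map $(s,t,w)\mapsto(x,u,v)$ is dominant, because
$s=u^3/x$, $t^2=x/u^2$ and $w=v/u$. Hence $\Phi=0$. \qed

\section{Fano threefolds}

Let $F$ be a field of characteristic zero and $V_1\subset\P(1,1,1,2,3)$
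a smooth sextic over $F$, with coordinates $u_0,u,v,x,y$ of weights
$1,1,1,2,3$. Such a hypersurface misses the two singular points of the
ambient space, so its equation involves both $y^2$ and $x^3$.
After completing the square it reads
$$
y^2=f_6(x,u,v,u_0).
$$
This exhibits $V_1$ as a double cover of the Veronese cone $\P(1,1,1,2)$,
and the surface $f_6=0$ does not pass through the vertex.
The polynomial $f=f_6(x,u,v,1)$ has weight at most $6$ and degree $3$ in $x$.

\begin{thm}\label{thm:V1}
There is an extension $K/F$ of degree at most $3$ such that $V_1(K)$ is
Zariski dense in $V_1$.
\end{thm}

{\em Proof.}
Since $V_1$ is an irreducible threefold, any set of its points with dense
image in $\A^3$ is dense. By Proposition \ref{prop:dense}, it is therefore
enough to bring $f$ to the form (\ref{eq:normal}) over such a field $K$,
keeping its weight at most $6$.

First note that $f$ is irreducible over $\F$. Otherwise $f_6$ would be a
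product of two weighted forms of positive degree. These have a common zero
in $\P(1,1,1,2)$, necessarily different from the vertex, and $V_1$ would
be singular over that point.

Let $R\subset\A^3$ be the irreducible surface given by $f=0$ and
$\partial f/\partial x\neq 0$. The functions $u,v$ are local coordinates
at every point of $R$, so the partial derivatives of $x$ with respect to
$u,v$ are regular functions on $R$. Those of order three cannot all vanish
identically. If they did, the Taylor series of $x$ at a point of $R$
would be a polynomial $q(u,v)$, and $x-q$ would divide $f$.

Thus some third derivative of $x$ is nonzero on a dense open subset of $R$.
The image of this subset in the $(u,v)$-plane is open and nonempty,
so it contains an $F$-point, which we translate to $(0,0)$.
Choose a point $P$ of the subset over $(0,0)$. Its $x$-coordinate is a root
of the cubic $f(x,0,0)$, so $P$ is defined over a field $K$ with
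$[K:F]\le 3$.

Let $\varphi\in K[[u,v]]$ be the Taylor series of $x$ at $P$, let $q$ be
its part of degree at most $2$, and put
$a=(\partial f/\partial x)(P)\in K^*$.
Take $a\,(x-q(u,v))$ as the new coordinate $x$.
Neither the translation nor this change raises the weight of $f$.
In the new coordinates the monomial $x$ has coefficient $1$ in $f$,
and the Taylor series of $x$ at $P$ has the form
$$
\varphi=-g(u,v)+(\mbox{terms of degree}\ge 4),
$$
with $g$ a cubic form. By the choice of $P$, we have $g\neq 0$. Now
$$
0=f(\varphi,u,v)\equiv f(0,u,v)-g(u,v) \pmod{(u,v)^4}.
$$
The monomials $x^iu^jv^l$ with $3i+j+l\le 3$ are $x$ and the monomials of
degree at most $3$ in $u,v$. We have just shown that together they
contribute $x+g(u,v)$ to $f$, which is (\ref{eq:normal}). \qed

\medskip

Combined with (a) and (b) of the introduction, this proves
Theorem \ref{thm:main}.

\begin{rem}\label{rem:geometry}
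For general $t,w$, substitution (\ref{eq:sub}) parametrizes the curve
$x=t^2u^2$, $v=wu$, which is tangent to $R$ at $P$. Its preimage in $V_1$
has geometric genus at most one and a node over $P$, with branches
$y=\pm tu+\cdots$. Writing the coefficient of $u^2$ as a square makes
each branch rational, and this supplies the initial solution
$(s,z)=(0,1)$. At $t=0$ the order of contact with $R$ rises to three and
the two branches come together. This is the mechanism of salient
ramification introduced in \cite{BT}, but for a different family of curves.
The role of the K3 bisection of \cite{BT} is played by the exceptional
plane of the blow-up of $V_1$ at the point over $P$, and on a plane
the density of rational points needs no proof.
\end{rem}

\end{document}
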